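\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title{Real rational knots of low degree via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bj\"orklund's theorem that a real rational knot of degree at most $5$ in $\R P^3$ is determined up to rigid isotopy by its degree and encomplexed writhe. Every such knot is rigidly isotopic to the graph of a vector-valued rational function, and its class can be read from the residues. We recover the list of $15$ classes with their knot types, and obtain rational knots of every admissible writhe in every degree.
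\end{abstract}

\maketitle

\section{Introduction}

A knot in $\R P^3$ given by polynomials can be deformed either as a smooth curve or as an algebraic curve of fixed degree. This paper concerns deformations of the second kind.

A \emph{rational knot of degree $d$} is an embedding $P=(x_0:x_1:x_2:x_3)\colon\C P^1\to\C P^3$, where the $x_i$ are real forms of degree $d$ in $(t,s)$ without a common zero. Its \emph{knot type} is the smooth isotopy class of $P(\R P^1)$. The rational knots of degree $d$ form an open set $\mathcal K_d\subset\R P^{4d+3}$, and a path in $\mathcal K_d$ is a \emph{rigid isotopy}. Viro's \emph{encomplexed writhe} $w$ is an integer that is constant along such paths \cite{V}.

Besides the line and the circle, three knot types occur below, each with its mirror image. The \emph{two-crossing knot} and the \emph{projective $5_3$-knot} are the closures in $\R P^3$ of the braids $\sigma_1^2$ and $\sigma_1\sigma_2\sigma_1\sigma_2\sigma_1$. The \emph{long trefoil} is a line with a trefoil tied in it. We prove the following classification.

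\begin{theorem}[Bj\"orklund \cite{B}]\label{class}
Two rational knots of degree at most $5$ are rigidly isotopic if and only if they have the same degree and the same encomplexed writhe. There are $15$ classes. Those with opposite writhes are mirror images, and the knot types are as follows.
\begin{enumerate}
\item Degree $1$: the line, with $w=0$.
\item Degree $2$: the circle, with $w=0$.
\item Degree $3$: the line, with $w=\pm1$.
\item Degree $4$: the circle, with $w=\pm1$; the two-crossing knot, with $w=\pm3$.
\item Degree $5$: the line, with $w=0,\pm2$; the long trefoil, with $w=\pm4$; the projective $5_3$-knot, with $w=\pm6$.
\end{enumerate}
\end{theorem}

The introduction to the arXiv version of \cite{B} misprints the entry for degree $4$. The entry above is the one proved in Section~3 of that paper.

The proof of Theorem \ref{class} occupies Section \ref{sec:class}, with two explicit models deferred to Section \ref{sec:models}. A dimension count puts every knot in the form $\bigl(t:1:\sum v_j/(t-z_j)\bigr)$. Merging real poles then leaves at most $2$, $4$ and $7$ classes in degrees $3$, $4$ and $5$. The matching lower bound comes from a formula for $w$ in terms of the residues $v_j$, which also gives a second result of \cite{B}, stated earlier in \cite{V}.

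\begin{theorem}\label{all}
Let $N=(d-1)(d-2)/2$. Each of the numbers $N,N-2,\dots,-N$ is the encomplexed writhe of a rational knot of degree $d$.
\end{theorem}

Theorem \ref{all} is proved in Section \ref{sec:writhe}. The remaining result of \cite{B}, a degree bound for knots with at most four crossings, is a separate check against knot tables and is not reproved here.

Bj\"orklund's proof of Theorem \ref{class} classifies quartics with one double point and quintics with two, and then determines which of the adjacent chambers coincide. Mikhalkin and Orevkov \cite{MO} reach degree $6$ by degenerating to a nodal curve and projecting from the node. Agostini and Kummer \cite{AK} prove a stronger, arithmetic classification for $d\le4$. The argument below never leaves $\mathcal K_d$, so it needs no description of the singular curves or of their adjacencies. Two of its ideas are old. Lemma \ref{normal} rests on the classical fact that a rational space quintic has a quadrisecant line. The use of poles and residues is modelled on Brockett's classification of real rational functions by the Cauchy index \cite{Br}.

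\section{Preliminaries}

In this section we recall what is needed about the writhe, and introduce the normal form together with two operations on it.

\subsection{Rigid isotopy and the writhe}

Since $\mathcal K_d$ is open, a small change of coefficients preserves the rigid isotopy class. So do the connected groups $GL_4^+(\R)$, acting on the coordinates, and $SL_2(\R)$, acting on the parameter. We usually put $s=1$.

By \cite{V}, $w$ is the sum of the local writhes of the real double points of any generic plane projection. It is invariant under rigid isotopy and changes sign under reflection. We only need the local writhe at a crossing of two real branches, with parameters $z$ and $z'$. It equals
\begin{equation}\label{local}
\sign\det\bigl(P(z),\dot P(z),P(z'),\dot P(z')\bigr),
\end{equation}
where $P$ is lifted to $\R^4$ near $z$ and near $z'$. Indeed, changing the lifts multiplies the determinant by a square, and in an affine chart \eqref{local} is the orientation of Viro's frame (first tangent, chord, second tangent).

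\subsection{Graphs of rational functions}

From now on $n=d-1$. Let $q$ be a real monic polynomial of degree $n$, and let $F$ be a pair of real polynomials of degree less than $n$. Consider
\begin{equation}\label{form}
P=(tq:q:F).
\end{equation}
If the roots $z_1,\dots,z_n\in\C$ of $q$ are simple, then
\[
P=(t:1:R(t)),\qquad R(t)=\sum_{j=1}^n\frac{v_j}{t-z_j},\qquad v_j=\frac{F(z_j)}{\dot q(z_j)}\in\C^2 .
\]
We then call $P$ a \emph{graph} with \emph{poles} $z_j$ and \emph{residues} $v_j$. Conversely, any $n$ pairs $(z_j,v_j)$ with distinct $z_j$, forming a set invariant under conjugation, define a graph.

\begin{lemma}\label{embed}
A graph is a rational knot of degree $d$ if and only if its residues are nonzero and pairwise non-proportional.

If $q$ has one double root $z$ and its other roots are simple, then \eqref{form} is a rational knot provided that the values of $F$ at the distinct roots are pairwise non-proportional and $F(z),\dot F(z)$ are linearly independent.
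\end{lemma}

\begin{proof}
The coordinates have no common zero exactly when $F\ne0$ at the roots of $q$. Assume this, and let $L$ be the line $x_0=x_1=0$. If $t\in\C P^1$ is not a root, then $P(t)\notin L$ and $t=x_0/x_1$. So $P$ is an injective immersion away from the roots. A root $z$ goes to $(0:0:F(z))\in L$, which gives the condition for injectivity. Finally, $P$ is an immersion at a simple root because $x_1$ vanishes there to first order, and at a double root if $F(z),\dot F(z)$ are independent.
\end{proof}

Henceforth all graphs are assumed to be knots. Any motion of the poles and residues that keeps the poles distinct and the residues non-proportional, and respects conjugation, is a rigid isotopy. The residue at a nonreal pole is not proportional to its conjugate, and hence is not proportional to any real vector.

\begin{lemma}\label{normal}
Every rational knot of degree $3\le d\le5$ is rigidly isotopic to a graph.
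\end{lemma}

\begin{proof}
After a perturbation, the coordinates span a $4$-dimensional space $V$ of forms of degree $d$. It has codimension $d-3$. The real forms $q$ of degree $d-1$ make up a space of dimension $d$, on which the requirement $tq,sq\in V$ imposes $2(d-3)<d$ linear conditions. Take a solution $q\neq0$ and complete $tq,sq$ to a basis $tq,sq,a,b$ of $V$. Changing the sign of $b$ if necessary, an element of $GL_4^+(\R)$ takes the knot to $(tq:sq:a:b)$.

Perturb $q$ so that its roots are simple and finite, put $s=1$, and rescale the first two coordinates by a common factor to make $q$ monic. Subtracting combinations of $tq$ and $q$ replaces $a$ and $b$ by their remainders modulo $q$. These linear changes have positive determinant, and the result has the form \eqref{form}.
\end{proof}

\subsection{Two operations on graphs}

The first operation moves a pole through infinity. The second turns two real poles into a conjugate pair.

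\begin{lemma}\label{shift}
A graph with real poles $z_1<\dots<z_n$ and residues $v_1,\dots,v_n$ is rigidly isotopic to a graph with real poles whose residues, in order, are $v_2,\dots,v_n,-v_1$.
\end{lemma}

\begin{proof}
Move the poles so that $z_1<0<z_2$, and substitute $t=-1/\tau$. The knot becomes $(-1:\tau:\tau R(-1/\tau))$, and a rotation of the first two coordinates makes it $(\tau:1:\tau R(-1/\tau))$. With $\tau_j=-1/z_j$ we have
\[
\tau R(-1/\tau)=\sum_j\frac{\tau_j^3v_j}{\tau-\tau_j}+(\text{terms of degree at most $1$ in }\tau).
\]
A unipotent change of coordinates removes the last terms. Since $\tau_2<\dots<\tau_n<0<\tau_1$, the residues are positive multiples of $-v_2,\dots,-v_n,v_1$. Rescale them, and rotate the last two coordinates by $\pi$.
\end{proof}

\begin{lemma}\label{merge}
Let $v,v'$ be the residues of a graph at two consecutive real poles. Suppose that no residue at another real pole is proportional to a vector on the segment $[-v,v']$. Then the graph is rigidly isotopic to one with two fewer real poles.
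\end{lemma}

\begin{proof}
Move the real poles, keeping their order, so that the two given ones are $-1$ and $1$. Their contribution to $R$ is the value at $\varepsilon=1$ of
\[
\frac{A+tB}{t^2-\varepsilon},\qquad A=v'-v,\quad B=v'+v .
\]
Decrease $\varepsilon$, leaving the other terms of $R$ fixed. The vectors $A,B$ are independent. For $|x|\le1$ the vector $\frac12(A+xB)$ lies on $[-v,v']$, so it is not proportional to the residue at any other pole, real or not.

For $0<\varepsilon\le1$ the residues at $\pm\sqrt\varepsilon$ are nonzero multiples of $A\pm\sqrt\varepsilon B$, so we have a knot by Lemma \ref{embed}. For $\varepsilon=0$ write $q=t^2p$. Then $F(0)=p(0)A$ and $\dot F(0)=p(0)B+\dot p(0)A$, so we have a knot by the second part of that lemma. As $\mathcal K_d$ is open, the isotopy continues to small $\varepsilon<0$, where the two poles are nonreal.
\end{proof}

\section{Classification of knots of low degree}\label{sec:class}

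We bound the number of classes from above, show that the writhe takes that many values, and then identify the knot types.

\subsection{Counting the classes}

\begin{lemma}\label{count}
There are at most $2$, $4$ and $7$ rigid isotopy classes in degrees $3$, $4$ and $5$ respectively. With at most two exceptions in degree $4$ and four in degree $5$, each class contains a graph with at most one real pole.
\end{lemma}

\begin{proof}
In a given class choose, by Lemma \ref{normal}, a graph with the least number $r$ of real poles. Then $r\equiv n\pmod2$ and $n\le4$. If $r=2$, the hypothesis of Lemma \ref{merge} is vacuous, contradicting minimality. So either $r\le1$ or $r=n\in\{3,4\}$.

\emph{Case $r\le1$.} There are $m=\lfloor n/2\rfloor$ poles in the upper half-plane. Write their residues as $\lambda_j(1,y_j)$, with $\lambda_j\in\C\setminus\{0\}$ and $y_j\notin\R$. The only constraints are that these poles are distinct and that the pairs $\{y_j,\bar y_j\}$ are distinct. The real pole, if present, and its residue are free in $\R\times(\R^2\setminus\{0\})$. Configuration spaces of distinct points in a half-plane are connected, so the class depends only on how many $y_j$ lie in the upper half-plane. This gives at most $m+1$ classes, that is, $2$, $2$ and $3$ for $d=3,4,5$.

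\emph{Case $r=n\in\{3,4\}$.} Order the poles increasingly and put $v_{n+1}=-v_1$. The $n$ lines $\R v_j$ cut $\R^2$ into $2n$ sectors. Let $k_j\in\{\pm1,\dots,\pm(n-1)\}$ be the number of sectors swept out by the shorter turn from $v_j$ to $v_{j+1}$, counted positively for a counterclockwise turn. The sequence $(k_1,\dots,k_n)$ determines the class, because the poles, the lengths of the residues and the $n$ lines can be moved freely as long as their orders are kept. By Lemma \ref{shift} we may permute the sequence cyclically.

If $|k_j|=n-1$ for some $j$, we may assume $j=1$. Then $-v_1$ and $v_2$ bound a single sector, and Lemma \ref{merge} contradicts minimality. Hence $|k_j|\le n-2$ for all $j$. Moreover, the lines are distinct and $v_{n+1}=-v_1$, so
\[
0,\ k_1,\ \dots,\ k_1+\dots+k_{n-1}\ \text{ are distinct mod } n,\qquad k_1+\dots+k_n\equiv n\pmod{2n}.
\]
If every $k_j$ is $\pm1$, these conditions force the $k_j$ to be equal. Otherwise $n=4$, and we may assume $k_1=\pm2$. The first condition then gives $k_2=\pm1$ and $k_3=\pm2$. The second gives $k_4=-k_2$ and $k_3=k_1$. Shifting by two places if necessary, $k_2$ has the sign of $k_1$. The only sequences left are therefore
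\begin{equation}\label{list}
\pm(1,1,1)\quad\text{for }d=4,\qquad \pm(1,1,1,1),\ \ \pm(2,1,2,-1)\quad\text{for }d=5.
\end{equation}
The totals are $2$, $2+2$ and $3+4$.
\end{proof}

\subsection{Knots with prescribed writhe}\label{sec:writhe}

\begin{lemma}\label{writhe}
A graph of any degree $d\ge3$ with real poles $z_1<\dots<z_n$ has
\[
w=\sum_{i<j}\sign\det(v_i,v_j).
\]
\end{lemma}

\begin{proof}
Project from a real point of $L=\{x_0=x_1=0\}$ that is not on the knot. The ratio $x_0/x_1=t$ survives the projection, so the only singularity of the complex plane curve is the image of $L$. Through it pass $n$ smooth real branches, with distinct tangents $x_0=z_jx_1$. Now move the centre slightly to a generic real point. The double points of the new projection are exactly one real crossing for each pair $i<j$, with parameters near $z_i$ and $z_j$.

At $z_j$, the lift $(t-z_j)(t,1,R(t))$ has value $(0,0,v_j)$ and derivative $(z_j,1,*,*)$. So at $(z_i,z_j)$ the determinant in \eqref{local} is $(z_j-z_i)\det(v_i,v_j)$. This is nonzero, and has the same sign at nearby parameters.
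\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
For $d\le2$, a line or a conic has a projection without double points, so $w=0$. For $d\ge3$ take $z_j=j$ and $v_j=(1,\rho(j))$, where $\rho$ is a permutation of $\{1,\dots,n\}$ with $\ell$ inversions. By Lemmas \ref{embed} and \ref{writhe} this is a knot with $w=\binom n2-2\ell$. Every $\ell$ from $0$ to $\binom n2=N$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}, apart from the knot types]
For $d\le2$ the coordinates of an embedding span all forms of degree $d$. Hence $GL_4^+(\R)$ acts transitively on $\mathcal K_d$, and there is one class, the line or the circle.

For $d=3,4,5$, Theorem \ref{all} shows that $w$ takes at least $2$, $4$ and $7$ values. By Lemma \ref{count} there are at most that many classes. So $w$ is a bijection from the set of classes to $\{N,N-2,\dots,-N\}$. Reflection changes the sign of $w$, so classes with opposite writhes are mirror images.
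\end{proof}

\subsection{Topological isotopy classification}

By Lemma \ref{writhe}, the sequences \eqref{list} have writhes $\pm3$, $\pm6$ and $\pm4$ respectively. For the last, note that $v_1,\dots,v_4$ lie on the rays numbered $0,2,3,5$ out of eight, so only $\det(v_1,v_4)$ is negative.

Every other class of degree $3$, $4$ or $5$ thus contains a graph with at most one real pole. Multiply the terms of $R$ with nonreal poles by a factor decreasing from $1$ to $0$. The proof of Lemma \ref{embed}, applied to real $t$ only, shows that the real curve stays smoothly embedded. It ends at the line $(t:1:0:0)$ if $d$ is odd, and at a conic $(t:1:v/(t-z))$ if $d$ is even. This accounts for all the lines and circles in Theorem \ref{class}.

It remains to find the knot type of one quartic with $|w|=3$, one quintic with $|w|=6$, and one quintic with $|w|=4$.

\section{Models of the nontrivial knots}\label{sec:models}

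In this section we work up to mirror image, so all real linear changes of coordinates are allowed.

\subsection{The two-crossing knot and the $5_3$-knot}

Take real poles $z_j$ and residues $v_j=(1,z_j)$. Then $w=\binom n2$, which is $3$ for $d=4$ and $6$ for $d=5$. With $f=\sum1/(t-z_j)$ we have $R=(f,tf-n)$, so the knot is linearly equivalent to $(t:1:f:tf)$. This is the graph of $f\colon\R P^1\to\R P^1$ in the hyperboloid $\{x_0x_2=x_1x_3\}=\R P^1\times\R P^1$.

The function $f$ decreases between its $n$ poles, so it is homotopic to $\tan\theta\mapsto-\tan n\theta$. Homotopic maps have isotopic graphs, so the knot is smoothly isotopic to
\[
(\sin\theta\cos n\theta:\cos\theta\cos n\theta:-\cos\theta\sin n\theta:-\sin\theta\sin n\theta).
\]
Taking sums and differences of coordinates turns this into
\[
\bigl(\cos d\theta:\sin d\theta:\cos(d-2)\theta:\sin(d-2)\theta\bigr),
\]
the projective torus knot of type $(d-2,d)$. It is the closure in $\R P^3$ of $\sigma_1^2$ for $d=4$, and of $\sigma_1\sigma_2\sigma_1\sigma_2\sigma_1$ for $d=5$. See \cite[Section 2]{MO} for this standard braid description of projective torus knots.

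\subsection{The long trefoil}

Shastri's curve \cite{S}
\[
(x,y,z)=(t^3-3t,\ t^4-4t^2,\ t^5-10t)
\]
is a trefoil, whose projection to the $(x,y)$-plane is the usual diagram with three crossings. Its closure $S=(1:x:y:z)$ is a long trefoil. Indeed, for $0<\varepsilon<1/4$ the real curve meets the plane $x_0+\varepsilon x_2=0$ only at $t=\infty$, and does so transversally. In the complement of that plane it is $(x,y,z)/(1+\varepsilon y)$. This has the same three crossings, and its two ends run to heights $\pm\infty$ over the outermost point $(0,1/\varepsilon)$ of the diagram.

To find the writhe, put $q=y+2=t^4-4t^2+2$. Then $tq=z-4x$, so $S$ is linearly equivalent to the graph $(tq:q:1:x)$. Its poles are $-\alpha<-\beta<\beta<\alpha$, where $\alpha=\sqrt{2+\sqrt2}$ and $\beta=\sqrt{2-\sqrt2}$. At these poles $x$ takes the values $-\beta,\alpha,-\alpha,\beta$, and $\dot q$ has signs $-,+,-,+$. The residues are therefore positive multiples of
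\[
(-1,\beta),\qquad(1,\alpha),\qquad(-1,\alpha),\qquad(1,\beta).
\]
Of the six determinants $\det(v_i,v_j)$ with $i<j$, one is positive, namely $\det(v_2,v_3)$, and five are negative. By Lemmas \ref{embed} and \ref{writhe}, $S$ is a rational knot of degree $5$ with $|w|=4$. This completes the proof of Theorem \ref{class}.\qed

\begin{remark}
The inequality $2(d-3)<d$ in Lemma \ref{normal} holds exactly for $d\le5$. This matches the range of the theorem, since in degree $6$ the writhe no longer determines the class \cite{B}.
\end{remark}

\end{document}
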